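\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmun}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\upto}{{\nearrow}}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\aDim}{aDim}
\DeclareMathOperator{\hdim}{dim_{\mathsf{H}}}
\DeclareMathOperator{\adim}{dim_{\mathsf{A}}}
\DeclareMathOperator{\sadim}{dim_{\sigma\mathsf{A}}}
\DeclareMathOperator{\updim}{\overline{dim}_{\mathsf{P}}}
\DeclareMathOperator{\ubdim}{\overline{dim}_{\mathsf{B}}}
\DeclareMathOperator{\lbdim}{\underline{dim}_{\mathsf{B}}}
\DeclareMathOperator{\dpdim}{\underrightarrow{\mathrm{dim}}_{\mathsf{P}}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

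\begin{document}

\title[Packing dimension of products by counting]
{Packing dimension of cartesian products\\ by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Zindulka's solution to a problem of
Hu and Taylor. With $\dpdim X=\inf\{\sup_n\lbdim X_n:X_n\upto X\}$, all nonempty
metric spaces satisfy
$$
  \dpdim X+\updim Y\leq\updim(X\times Y),
$$
and every $X\subs\Rset^m$ gives equality with some compact $Y\subs\Rset^m$.
The proof covers the extension to spaces of finite Assouad dimension. A small
change in it shows that the inequality is sharp for every $X$ of finite packing
dimension, which answers a question of Zindulka.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hdim$ and $\updim$ stand for Hausdorff and packing dimension. The inequality
\begin{equation}\label{eq:tricot}
  \hdim X+\updim Y\leq\updim(X\times Y)
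\end{equation}
is due to Tricot~\cite{T} in Euclidean spaces and to Howroyd~\cite{H} in
separable metric spaces. For a fixed nonempty $X\subs\Rset^m$, the largest
number that can replace $\hdim X$ in~\eqref{eq:tricot} for all nonempty
$Y\subs\Rset^m$ is
$$
  \aDim X=\inf\{\updim(X\times Y)-\updim Y:\emptyset\neq Y\subs\Rset^m\}.
$$
Hu and Taylor~\cite{HT} introduced this number for subsets of the line and asked
whether it always equals $\hdim X$. In 1996 Bishop and Peres~\cite{BP} and
Xiao~\cite{X} showed that it does not. They bounded it from below, for compact
sets, by the lower packing dimension, and Xiao bounded it from above by the lower
box dimension $\lbdim X$. The exact value was found by Zindulka~\cite{Z}. It is
$$
  \dpdim X=\inf\{\sup\nolimits_n\lbdim X_n:X_n\upto X\},
$$
where $X_n\upto X$ means that the sets $X_n$ increase and their union is $X$.

\begin{thmun}[Zindulka]
Let $X$ be a nonempty metric space.
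\begin{enum}
\item Every nonempty metric space $Y$ satisfies
$\dpdim X+\updim Y\leq\updim(X\times Y)$.
\item If $X\subs\Rset^m$, or more generally if the countably stable Assouad
dimension of $X$ is at most $m$, then equality holds in \textup{(i)} for some
compact $Y\subs\Rset^m$.
\item If $X\subs\Rset^m$, then $\aDim X=\dpdim X$.
\end{enum}
\end{thmun}

The purpose of this note is to give a simpler proof. The only earlier one we
know is the original. There (i) is deduced from an integral inequality for
packing measures, by way of completions, Borel measurability of the box content
of sections, inner regularity and monotone convergence. For (ii), a Cantor set is
built from rapidly decreasing radii and branching numbers chosen by a joint
recursion. Its box measure is computed, and both the set and its product with $X$
are estimated on two ranges of radii between consecutive scales.

Two observations make this apparatus unnecessary. First, the sections of an
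increasing cover of $X\times Y$ are increasing covers of $X$. The definition of
$\dpdim X$ applies to them as they are, and (i) reduces to one count of separated
points. Second, in (ii) one need only prescribe how many cubes of side $2^{-k}$
make up $Y$, say about $2^{g(k)}$. The conditions that keep $X\times Y$ small
survive taking suprema of such functions $g$. We may therefore treat each scale
$2^{-k_j}$ at which $X$ looks at most $s$-dimensional by itself, and put
$$
  g(k)=\sup\nolimits_j\bigl(m\min(k,k_j)-sk_j\bigr).
$$
No relation between different scales is needed, and a single estimate handles
Euclidean sets and spaces of finite Assouad dimension alike.

Several ingredients are borrowed, though all are proved below. The plan of making
$Y$ large at the scales where $X$ is small is Xiao's~\cite{X}. Counting separated
points fibre by fibre, choosing the scales diagonally, and taking a countable
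union at the end all occur in~\cite[Lemmas 3.1 and 2.10(iv), Theorem 5.5]{Z}.
Sets defined by digit restrictions are standard~\cite{BPbook}; they are applied to
products by Wei, Wen and Wen~\cite{WWW} and by Liu~\cite{Liu}. It is also common
to encode a uniform set by a Lipschitz ``branching function'' such as $g$, see
e.g.~\cite[Appendix A]{DGO}.

Section~\ref{sec:dim} fixes the definitions. Part (i) is proved in
Section~\ref{sec:prod}, and parts (ii) and (iii) in Section~\ref{sec:HT}.
Section~\ref{sec:rem}, which is not needed for the theorem, answers a question
from~\cite{Z} about spaces of infinite Assouad dimension.

\section{The dimensions}\label{sec:dim}

The letters $j,k,l,n$ range over $\omega=\{0,1,2,\dots\}$, and $m$ is a positive
integer. Logarithms are to base $2$, with $\log0=-\infty$. Products, including
$\Rset^m$, carry the maximum metric. This choice is harmless, since all the
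dimensions below are bi-Lipschitz invariant.

\subsection*{Box and packing dimensions}
Let $E$ be a subset of a metric space. Write $N_k(E)$ for the least number of sets
of diameter at most $2^{-k}$ that cover $E$, and $N_k(E)=\infty$ if finitely many
do not suffice. Call a finite set \emph{$k$-separated} if its points are more than
$2^{-k}$ apart, and write $C_k(E)$ for the supremum of the cardinalities of
$k$-separated subsets of $E$. Both quantities are nondecreasing in $k$ and in $E$,
and
$$
  C_k(E)\leq N_k(E)\leq C_{k+1}(E),\qquad N_k(E\times F)\leq N_k(E)N_k(F).
$$
The box dimensions and the packing dimension are defined as in~\cite[Section 4]{Z}
and~\cite[Chapter 5]{M}:
\begin{gather*}
  \lbdim E=\liminf_{k\to\infty}\frac{\log N_k(E)}{k},\qquad
  \ubdim E=\limsup_{k\to\infty}\frac{\log N_k(E)}{k},\\
  \updim E=\inf\Bigl\{\sup\nolimits_n\ubdim E_n:E=\bigcup\nolimits_nE_n\Bigr\}.
\end{gather*}
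Using $C_k$ in place of $N_k$ gives the same values. By its definition, $\updim$
is countably stable: its value on a countable union is the supremum of its values
on the pieces. Since $\ubdim(E\cup F)=\max(\ubdim E,\ubdim F)$, we may require
$E_n\upto E$ in the definition of $\updim E$. In particular
$\dpdim E\leq\updim E$.

\subsection*{Assouad dimension}
A metric space $H$ is \emph{$t$-homogeneous} if there is $Q\geq1$ such that, for
all $0<r\leq R$, each subset of diameter at most $R$ is covered by at most
$Q(R/r)^t$ sets of diameter at most $r$. (Counting separated points instead, as
in~\cite{L,Z}, changes only $Q$.) In that case
\begin{equation}\label{eq:hom}
  N_k(E)\leq Q\,2^{t(k-l)^+}N_l(E)\qquad\text{for all $E\subs H$ and all $k,l$},
\end{equation}
where $a^+=\max(a,0)$. For $k\geq l$ this comes from the definition, and for
$k<l$ from monotonicity of $N_k$.

The \emph{Assouad dimension} $\adim H$ is the infimum of all such $t>0$. Its
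countably stable version is
$$
  \sadim X=\inf\Bigl\{\sup\nolimits_n\adim H_n:X=\bigcup\nolimits_nH_n\Bigr\}.
$$
Thus $\sadim X\leq m$ means that, for each $t>m$, the space $X$ is a countable
union of $t$-homogeneous subspaces. All subsets of $\Rset^m$ have this property.
A bounded $t$-homogeneous space has upper box dimension at most $t$, so
$\updim X\leq\sadim X$.

\section{The inequality on cartesian products}\label{sec:prod}

\begin{thm}\label{thm:lower}
All nonempty metric spaces $X,Y$ satisfy
$$
  \dpdim X+\updim Y\leq\updim(X\times Y).
$$
\end{thm}
\begin{proof}
Let $s<\dpdim X$ and $u>\updim(X\times Y)$ be real numbers. It suffices to show
that $\updim Y\leq u-s$. Choose $E_n\upto X\times Y$ with $\ubdim E_n<u$ for all
$n$. Write $E_n^y=\{x:(x,y)\in E_n\}$ and put
$$
  Y_n=\{y\in Y:C_k(E_n^y)\geq2^{sk}\text{ for all }k\geq n\}.
$$
These sets cover $Y$. Indeed, for each $y$ we have $E_n^y\upto X$, so
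$\lbdim E_l^y>s$ for some $l$. Then $C_k(E_l^y)\geq2^{sk}$ for all large $k$,
and as the sections increase, $y\in Y_n$ for all large $n$.

Let $k\geq n$ and let $F\subs Y_n$ be $k$-separated. For each $y\in F$ take a
$k$-separated set $F_y\subs E_n^y$ with at least $2^{sk}$ points. Then
$\bigcup_{y\in F}F_y\times\{y\}$ is a $k$-separated subset of $E_n$. Hence
$$
  2^{sk}C_k(Y_n)\leq C_k(E_n)\qquad(k\geq n).
$$
So $\ubdim Y_n\leq u-s$ for every $n$, and $\updim Y\leq u-s$.
\end{proof}

\section{The Hu--Taylor problem}\label{sec:HT}

The first lemma selects scales at which $X$ is small. The second is the standard
computation for sets defined by digit restrictions, cf.~\cite[Lemma 1]{WWW}.

\begin{lem}\label{lem:scales}
If $\dpdim X<s$, then there are sets $X_n\upto X$, integers $0=k_0<k_1<\cdots$
and finite constants $A_n$ such that $N_{k_j}(X_n)\leq A_n2^{sk_j}$ for all $j,n$.
\end{lem}
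\begin{proof}
Take $X_n\upto X$ with $\lbdim X_n<s$ for all $n$. For $j\geq1$ pick
$k_j>k_{j-1}$ with $N_{k_j}(X_j)\leq2^{sk_j}$. Then $N_{k_j}(X_n)\leq2^{sk_j}$
for $j>n$. The finitely many values with $j\leq n$ are at most
$N_{k_{n+1}}(X_n)<\infty$.
\end{proof}

\begin{lem}\label{lem:digits}
Let $g:\omega\to\Rset$ satisfy $g(0)=0$ and $g(k)\leq g(k+1)\leq g(k)+m$ for all
$k$. Then there is a compact set $Y\subs[0,1]^m$ containing $0$ such that
$$
  N_k(Y)\leq2^{g(k)}\ \text{ for all $k$},\qquad
  \updim Y\geq\limsup_{k\to\infty}\frac{g(k)}{k}.
$$
\end{lem}
\begin{proof}
The function $d(k)=\lfloor g(k)/m\rfloor$ starts at $0$ and has increments $0$
or $1$. So there is a set $D$ of positive integers with exactly $d(k)$ elements
in $[1,k]$ for every $k$. Put
$$
  Y=\Bigl\{\sum\nolimits_{i\in D}2^{-i}e_i:e_i\in\{0,1\}^m\Bigr\}.
$$
This set contains $0$ and is compact, being a continuous image of
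$(\{0,1\}^m)^D$. The digits $e_i$ with $i\leq k$ can be chosen in $2^{md(k)}$
ways. Each choice confines the sum to a closed dyadic cube of side $2^{-k}$, and
different choices give different cubes. In particular
$N_k(Y)\leq2^{md(k)}\leq2^{g(k)}$.

Choose the digits independently and uniformly, and let $\mu$ be the distribution
of the sum, regarded as an outer measure. A closed set of diameter at most
$2^{-k}$ meets at most $3^m$ of the above cubes, so its measure is at most
$3^m2^{-md(k)}\leq6^m2^{-g(k)}$. Therefore
$$
  N_k(E)\geq6^{-m}\mu(E)\,2^{g(k)}\qquad\text{for all $E\subs Y$}.
$$
If $Y=\bigcup_nE_n$, then $\mu(E_n)>0$ for some $n$, and for this $n$ we get
$\ubdim E_n\geq\limsup_kg(k)/k$.
\end{proof}

\begin{prop}\label{prop:main}
Let $X$ be a nonempty metric space with $\sadim X\leq m$, and let $s>\dpdim X$.
Then there is a compact set $Y\subs[0,1]^m$ containing $0$ such that
$\updim Y\geq m-s$ and $\updim(X\times Y)\leq m$.
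\end{prop}
\begin{proof}
Take $X_n$, $k_j$ and $A_n$ from Lemma~\ref{lem:scales} and define
\begin{equation}\label{eq:g}
  g_j(k)=m\min(k,k_j)-sk_j,\qquad g(k)=\sup\nolimits_jg_j(k).
\end{equation}
Since $g_0=0$ and $s>0$, we have $0\leq g(k)\leq mk$. The inequalities
$g_j(k)\leq g_j(k+1)\leq g_j(k)+m$ pass to the supremum. So
Lemma~\ref{lem:digits} applies to $g$; let $Y$ be the set it provides. From
$g(k_j)\geq g_j(k_j)=(m-s)k_j$ we get $\updim Y\geq m-s$.

Fix $t>m$. The space $X$ is a countable union of $t$-homogeneous sets $E$, each
contained in some $X_n$. For such a set and all $j,k$,
inequality~\eqref{eq:hom} with $l=k_j$ gives
$$
  N_k(E)\,2^{g_j(k)}
  \leq Q\,2^{t(k-k_j)^+}\cdot A_n2^{sk_j}\cdot2^{m\min(k,k_j)-sk_j}
  \leq QA_n2^{tk},
$$
because $(k-k_j)^++\min(k,k_j)=k$. Taking the supremum over $j$, we obtain
$$
  N_k(E\times Y)\leq N_k(E)\,2^{g(k)}\leq QA_n2^{tk}.
$$
Thus $\ubdim(E\times Y)\leq t$ for each of the sets $E$, and so
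$\updim(X\times Y)\leq t$. As $Y$ does not depend on $t$, we may let $t\to m$.
\end{proof}

\begin{thm}\label{thm:equal}
Let $X$ be a nonempty metric space with $\sadim X\leq m$. Then some nonempty
compact set $Y\subs\Rset^m$ satisfies
$$
  \dpdim X+\updim Y=\updim(X\times Y)=m.
$$
\end{thm}
\begin{proof}
Recall that $\dpdim X\leq\updim X\leq m$. For $i\geq1$ let $Y_i$ be the set given
by Proposition~\ref{prop:main} for $s=\dpdim X+1/i$, and put
$Y=\bigcup_{i\geq1}i^{-1}Y_i$. The sets $i^{-1}Y_i$ are compact, contain $0$ and
lie in $[0,1/i]^m$, so $Y$ is compact. Countable stability and bi-Lipschitz
invariance give $\updim Y\geq m-\dpdim X$ and $\updim(X\times Y)\leq m$.
By Theorem~\ref{thm:lower},
\[
  m\leq\dpdim X+\updim Y\leq\updim(X\times Y)\leq m.\qedhere
\]
\end{proof}

This is part (ii). (The value $m=0$, also allowed in~\cite{Z}, is trivial: then
$\updim X=0$ and one point serves as $Y$.) Theorems~\ref{thm:lower}
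and~\ref{thm:equal} together give part (iii):

\begin{coro}
Every nonempty $X\subs\Rset^m$ satisfies $\aDim X=\dpdim X$, and the infimum
defining $\aDim X$ is attained at a compact set.
\end{coro}

\section{Comments and a question}\label{sec:rem}

\subsection*{Packing measures}
The paper~\cite{Z} also contains inequalities for packing and Hewitt--Stromberg
measures with general Hausdorff functions. They carry information that dimensions
do not detect. We have neither used nor reproved them.

\subsection*{Infinite Assouad dimension}
Zindulka~\cite[Question 6.7]{Z} asked whether a space $X$ of finite packing
dimension can have $\dpdim X$ strictly smaller than the infimum below. It cannot.
One only has to let the functions $g_j$ in~\eqref{eq:g} stop growing a little
earlier, and to take $m$ large.

\begin{thm}\label{thm:general}
If $X$ is a nonempty metric space with $\updim X<\infty$, then
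$$
  \inf\{\updim(X\times Y)-\updim Y:Y\neq\emptyset,\ \updim Y<\infty\}=\dpdim X.
$$
The infimum is the same if $Y$ ranges only over compact subsets of Euclidean
spaces.
\end{thm}
\begin{proof}
Theorem~\ref{thm:lower} gives ``$\geq$''. For the converse fix $s>\dpdim X$,
$M>\updim X$ and an integer $m>M$, and put $\theta=1-M/m$. With $X_n$, $k_j$ and
$A_n$ from Lemma~\ref{lem:scales}, let
$$
  g_j(k)=m\min(k,\theta k_j)-sk_j,\qquad g(k)=\sup\nolimits_jg_j(k).
$$
As before, Lemma~\ref{lem:digits} applies to $g$ and gives a compact set
$Y\subs\Rset^m$. Since $g(\lceil\theta k_j\rceil)\geq(m\theta-s)k_j$, we have
$\updim Y\geq m-s/\theta$.

The space $X$ is a countable union of sets $E$ with $\ubdim E<M$, each contained
in some $X_n$. Given such a set, choose $A\geq A_n$ with $N_k(E)\leq A2^{Mk}$ for
all $k$. If $k\leq k_j$, then $N_k(E)\leq A2^{sk_j}$ and $g_j(k)\leq mk-sk_j$.
If $k>k_j$, then $g_j(k)\leq m\theta k=(m-M)k$. In both cases
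$N_k(E)2^{g_j(k)}\leq A2^{mk}$. Taking the supremum over $j$ gives
$N_k(E\times Y)\leq A2^{mk}$, and hence $\updim(X\times Y)\leq m$. Therefore
$$
  \updim(X\times Y)-\updim Y\leq\frac{s}{1-M/m}.
$$
Let $m\to\infty$ and then $s\to\dpdim X$.
\end{proof}

If $\updim X=\infty$, every difference in the infimum is infinite. So the
hypothesis of Theorem~\ref{thm:general} is necessary whenever $\dpdim X<\infty$.
Unlike Theorem~\ref{thm:equal}, this argument does not produce a single optimal
space $Y$.

\begin{question}
For which spaces $X$ of finite packing dimension is the infimum in
Theorem~\ref{thm:general} attained?
\end{question}

\end{document}
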